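\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Growth transfer with arbitrary radial weights]{Growth transfer and higher order Hardy-Sobolev-Morrey inequalities with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

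\begin{abstract}
We study when a weighted $L^{p}$ bound for $\nabla^{k}u$ on $\R^{N}$, $N\geq2$, forces a weighted $L^{q}$ bound for $\nabla^{m}(u-\pi)$, where $m<k$ and $\pi$ is a polynomial of degree less than $k$. For arbitrary measurable radial weights and all $1\leq p,q\leq\infty$, the best constant is determined, up to factors independent of the weights, by one-dimensional inequalities. When $p<q<\infty$, these are characterized by an isocapacitary condition on intervals, again with no assumption on the weights.

If the weight of $\nabla^{k}u$ is monotone, or satisfies a local one-sided Muckenhoupt condition, the criterion becomes explicit for all $p$ and $q$. In particular, we obtain the optimal logarithmic correction at the exponents excluded from Rabier's growth transfer theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, let $0\leq m<k$ be integers and set $j:=k-m$. A bound on the growth of $\nabla^{k}u$ should limit the growth of $\nabla^{m}u$, once a polynomial has been removed from $u$. If growth is measured by radial weights $v(|x|)$ and $w(|x|)$, this principle is the inequality
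\begin{equation}\label{main}
\inf_{\pi\in\cP_{k-1}}\|w\nabla^{m}(u-\pi)\|_{q}\leq C\|v\nabla^{k}u\|_{p},
\end{equation}
where $\cP_{k-1}$ is the space of polynomials of degree less than $k$. The main theorem of Rabier \cite{Ra} establishes \eqref{main} for
\[
v(r)=(1+r)^{-s-N/p},\qquad w(r)=(1+r)^{-s-j-N/q},
\]
when $1\leq p<\infty$, $s\notin\{-k,\dots,-1\}$ and $q\geq p$ lies in the Sobolev range. The weights $v=w=e^{-sr}$ are also treated in \cite{Ra}. The remaining values of $s$, which call for logarithms, are left aside there.

Here we consider \eqref{main} for all measurable $v,w:(0,\infty)\to[0,\infty)$ and all $1\leq p,q\leq\infty$. The main result (Theorem \ref{reduction}) is that its best constant satisfies
\[
\cC\approx\cS+H_{0}+\dots+H_{k-1},
\]
with factors depending only on $N,k,p,q$. The number $H_{\ell}$ is the best constant in a one-dimensional inequality attached to the spherical harmonics of degree $\ell$, while $\cS$ comes from a one-parameter family of one-dimensional inequalities and accounts for concentration near a ray. In particular, if $q<\infty$, \emph{the inequality \eqref{main} holds as soon as it holds for products $f(|x|)\zeta(x/|x|)$.} When $p<q<\infty$, Theorem \ref{capacity} characterizes all these one-dimensional inequalities: the $w$-norms of polynomials on intervals must be bounded by capacities that involve only $v$. Neither theorem assumes any regularity, monotonicity, doubling or local integrability of the weights.

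A scale of growth is usually monotone, at least after multiplication by a power. For a class of weights $v$ containing all such scales, Theorem \ref{explicit} shows that \eqref{main} is equivalent to three bounds for positive integral operators on the line, and gives a formula for $\pi$. If $p\leq q$, these bounds are the closed-form conditions \eqref{Linf}, \eqref{Lclosed} and \eqref{Aclosed}.

For Rabier's weights with $s\in\{-j,\dots,-1\}$ and $q$ in the Sobolev range, the outcome is that $w$ must be divided by $(\log(e+r))^{b}$ with
\[
b\geq1-\frac1p+\frac1q,
\]
and that equality is allowed exactly when $1<p\leq q$ or $q=\infty$ (Corollary \ref{logs}). No logarithm is needed for any other $s$ if $p\leq q$. The scales $\exp(-sr^{a})$, $a>0$, are settled in Section \ref{exp}.

Several special cases are known. For $1<p=q<\infty$, the logarithmic inequality is due to Amrouche, Girault and Giroire \cite{AGG}. For $k=1$, inequalities with critical logarithmic weights and with non-doubling radial weights were proved by Horiuchi and Kumlin \cite{HK} and by Horiuchi \cite{Ho1,Ho2}. Still for $k=1$, Hardy-Poincar\'e inequalities with radial weights and $p=q$ are derived from one-dimensional ones in, e.g., \cite{CS}, and limits at infinity for Muckenhoupt weights are studied in \cite{EKN}. In higher order, Vasil'eva \cite{Va} obtained embedding theorems on John domains for weights of power-logarithmic type in the distance to a set. We know of no earlier characterization of \eqref{main} for general radial weights when $k\geq2$. The difficulty is that truncation is unavailable in higher order, and that representations of $u$ by positive kernels lose too much when $v$ is irregular (Remark \ref{wells}).

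The proof of Theorem \ref{reduction} begins by splitting off the spherical harmonics of degree less than $k$, which extends the use of the spherical mean in \cite{CKN,Ra}. The rest of $u$ is estimated along spirals, by a version of Hedberg's pointwise optimization \cite{He} with kernels supported in a cone, as in Rychkov \cite{Ry}. Isocapacitary criteria and capacities with polynomial data originate with Maz'ya \cite{Ma}. In the proof of Theorem \ref{capacity}, truncation is replaced by Lemma \ref{freeze}, and the gain from $p<q$ is the one exploited by Christ and Kiselev \cite{CK}.

Two limitations should be stated. For completely arbitrary $v$, we do not evaluate the capacities in closed form, and we do not know whether Theorem \ref{capacity} holds when $p=q$.

Throughout, $d:=N-1$, $\Sp$ is the unit sphere, $B_{R}$ is the ball of radius $R$ about $0$, and $\|\cdot\|_{p,A}$ is the norm of $L^{p}(A)$. In \eqref{main}, $u$ ranges over $\cU:=W^{k,1}_{loc}(\R^{N}\setminus\{0\})$, and we write $\cE(u):=\|v\nabla^{k}u\|_{p}$. Also, $\cF:=W^{k,1}_{loc}(\R)$. The \emph{best constant} of an inequality is the least one valid whenever the right-hand side is finite, and is $\infty$ if there is none. We agree that $0\cdot\infty=0$. Until the end of Section \ref{general}, the constants in $\lesssim$ and $\approx$ depend only on $N,k,p,q$.

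\section{Preliminary estimates on spheres}

We write $x=e^{t}\sigma$ with $t\in\R$, $\sigma\in\Sp$, and set
\[
V(t):=e^{(N/p-k)t}v(e^{t}),\qquad W(t):=e^{(N/q-m)t}w(e^{t}),
\]
\[
[u]_{i,r}(t):=e^{it}\|(\nabla^{i}u)(e^{t}\cdot)\|_{r,\Sp},\qquad
\{u\}_{i,r}:=\sum_{l\leq i}[u]_{l,r}.
\]
Then $\cE(u)=\|V[u]_{k,p}\|_{p}$ and $\|w\nabla^{m}u\|_{q}=\|W[u]_{m,q}\|_{q}$. Uniformly in $t$, the quantity $\{u\}_{i,r}(t)$ is equivalent to the sum of the $L^{r}(\Sp)$ norms of the derivatives of order at most $i$ of $u$ on the cylinder $\R\times\Sp$.

\begin{lemma}\label{osc}
Let $u\in\cU$. For every $t$ there is a unique polynomial $P_{t}=\sum_{|\beta|<k}c_{\beta}(t)x^{\beta}$ such that
\begin{equation}\label{means}
\int_{\Sp}\partial^{\gamma}(u-P_{t})(e^{t}\sigma)\,d\sigma=0\quad\text{for }|\gamma|<k.
\end{equation}
The $c_{\beta}$ are locally absolutely continuous and, for a.e. $t$,
\[
\{u-P_{t}\}_{k,p}(t)+\sum_{\beta}e^{|\beta|t}|c_{\beta}'(t)|\lesssim[u]_{k,p}(t).
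\]
\end{lemma}

\begin{proof}
If all the derivatives of a polynomial have mean zero on a sphere, then its coefficients of highest degree vanish, so the polynomial is $0$. Thus \eqref{means} is an invertible linear system. The spherical means of $\partial^{\gamma}u$ are locally absolutely continuous in $t$, hence so are the $c_{\beta}$. The Poincar\'e inequality on $\Sp$ gives $[u-P_{t}]_{i,p}(t)\lesssim[u-P_{t}]_{i+1,p}(t)$ for $i<k$ and a.e. $t$, which bounds the first term.

Let $\dot P_{t}:=\sum c_{\beta}'(t)x^{\beta}$. Differentiation of \eqref{means} yields
\[
\Big|e^{|\gamma|t}\int_{\Sp}(\partial^{\gamma}\dot P_{t})(e^{t}\sigma)\,d\sigma\Big|\lesssim[u-P_{t}]_{|\gamma|+1,p}(t)\lesssim[u]_{k,p}(t).
\]
On the left are the integrals over $\Sp$ of the derivatives of $x\mapsto\dot P_{t}(e^{t}x)$. They control the coefficients $e^{|\beta|t}c_{\beta}'(t)$ of this polynomial.
\end{proof}

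Let $D:=d/dt$. For $0\leq i\leq k$, $0\leq\ell<k$ and $f\in\cF$, define
\[
Q_{i,\ell}:=\prod_{\substack{\ell\leq n<i\\ n-\ell\text{ even}}}(D-n),\qquad
|f|_{i,\ell}:=\sum_{l=0}^{i-\deg Q_{i,\ell}}|D^{l}Q_{i,\ell}f|,\qquad
|f|_{i}:=\sum_{l=0}^{i}|f^{(l)}|,
\]
an empty product being the identity. Fix an orthonormal basis $\mathcal{Z}$ of the real spherical harmonics of degree less than $k$, each element having a definite degree. For $Z\in\mathcal{Z}$, set
\[
u_{Z}(t):=\int_{\Sp}u(e^{t}\sigma)Z(\sigma)\,d\sigma,\qquad u^{\perp}:=u-\sum_{Z\in\mathcal{Z}}u_{Z}Z.
\]
If $Z$ has degree $\ell$, the expansion of polynomials in spherical harmonics shows that
\begin{equation}\label{poly}
\pi\in\cP_{i-1}\Rightarrow\pi_{Z}\in\ker Q_{i,\ell},\qquad
\phi\in\ker Q_{i,\ell}\Rightarrow\phi Z\in\cP_{i-1}.
\end{equation}

\begin{lemma}\label{harm}
Let $u\in\cU$, $f\in\cF$, $i\leq k$ and $1\leq r\leq\infty$, and let $Z\in\mathcal{Z}$ have degree $\ell$. Then, almost everywhere,
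\[
|u_{Z}|_{i,\ell}\lesssim[u]_{i,r},\qquad[fZ]_{i,r}\lesssim|f|_{i,\ell},\qquad\{u^{\perp}\}_{k,p}\lesssim[u]_{k,p}.
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $P\in\cP_{i-1}$ be the polynomial given at $t$ by Lemma \ref{osc} with $(i,r)$ in place of $(k,p)$; take $P=0$ if $i=0$. By \eqref{poly},
\[
|u_{Z}|_{i,\ell}(t)=|(u-P)_{Z}|_{i,\ell}(t)\lesssim\{u-P\}_{i,r}(t)\lesssim[u]_{i,r}(t).
\]
Next, let $\phi\in\ker Q_{i,\ell}$ have the same derivatives of order less than $\deg Q_{i,\ell}$ as $f$ at $t$. The higher derivatives of $f-\phi$ at $t$ are determined successively by the numbers $D^{l}Q_{i,\ell}f(t)$. Hence
\[
[fZ]_{i,r}(t)=[(f-\phi)Z]_{i,r}(t)\lesssim|f-\phi|_{i}(t)\lesssim|f|_{i,\ell}(t).
\]

These two estimates give $[u^{\perp}]_{k,p}\lesssim[u]_{k,p}$. If $\varphi$ is a radial test function and $|\gamma|<k$, then $\partial^{\gamma}\varphi$ agrees on each sphere about $0$ with a polynomial of degree less than $k$, so that $\int\varphi\,\partial^{\gamma}u^{\perp}=0$. The polynomials $P_{t}$ of $u^{\perp}$ therefore vanish, and Lemma \ref{osc} gives the last estimate.
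\end{proof}

\section{A preliminary inequality on the cylinder}

For $\lambda\geq1$ and $f\in\cF$, let
\[
E_{\lambda}(f):=\Big\|V\sum_{i=0}^{k}\lambda^{k-i}|f^{(i)}|\Big\|_{p},
\]
and let $S_{\lambda}$ and $\Theta_{\lambda}(t)$ be the best constants in
\begin{equation}\label{Slambda}
\|W|f|_{m}\|_{q}\leq S_{\lambda}E_{\lambda}(f),\qquad|f|_{m}(t)\leq\Theta_{\lambda}(t)E_{\lambda}(f).
\end{equation}
Since $|f|_{m}$ is continuous, $\Theta_{\lambda}$ is lower semicontinuous. With $\alpha:=d(1/p-1/q)_{+}$, define
\begin{equation}\label{defS}
\cS:=\begin{cases}
\displaystyle\esssup_{t}\ W(t)\big\|\big(2^{nd/p}\Theta_{2^{n}}(t)\big)_{n\geq0}\big\|_{\ell^{p'}}&\text{if }p<q=\infty,\\[2mm]
\displaystyle\sup_{\lambda\geq1}\lambda^{\alpha}S_{\lambda}&\text{otherwise.}
\end{cases}
\end{equation}
In all cases $S_{1}\leq\cS$, with equality if $q\leq p$.

\begin{lemma}\label{cyl}
If $\cS<\infty$, then $\|W\{u\}_{m,q}\|_{q}\lesssim\cS\,\|V\{u\}_{k,p}\|_{p}$ for every $u\in\cU$ for which the last norm is finite.
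\end{lemma}

\begin{proof}
\emph{Step 1: reduction to derivatives in $t$.} By a partition of unity and charts on $\Sp$, we may replace $u$ with a function $U(t,y)$ on $\R\times\T^{d}$, where $\T^{d}:=\R^{d}/\mathbb{Z}^{d}$. Set
\[
g(y):=\sum_{i+l\leq k}\|V\partial_{t}^{i}\nabla_{y}^{l}U(\cdot,y)\|_{p},\qquad Y(f):=\|W|f|_{m}\|_{q}.
\]
It suffices to prove that
\begin{equation}\label{goal}
\big\|y\mapsto Y(U(\cdot,y))\big\|_{q,\T^{d}}\lesssim\cS\quad\text{whenever }\|g\|_{p,\T^{d}}\leq1.
\end{equation}
Indeed, the shear $(t,y)\mapsto(t,y+t\theta)$ preserves the measure and both weights. So \eqref{goal}, applied to $U(t,y+t\theta)$, bounds $W(\partial_{t}+\theta\cdot\nabla_{y})^{i}U$ in $L^{q}$ for $i\leq m$. As $\theta$ runs over a suitable finite subset of $\R^{d}$, these operators span all the derivatives of order $i$.

If $q\leq p$, then \eqref{goal} follows from $Y(U(\cdot,y))\leq S_{1}g(y)$ and H\"older's inequality. From now on, $p<q$.

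\emph{Step 2: decomposition in $y$.} Choose $\varphi\in C_{c}^{\infty}((2,3)^{d})$ with integral $1$ and vanishing moments of orders $1,\dots,k$, and let $\varphi_{n}:=2^{nd}\varphi(2^{n}\cdot)$. With convolution in $y$, set
\[
U_{0}:=\varphi_{0}*U,\qquad U_{n}:=(\varphi_{n}-\varphi_{n-1})*U\quad(n\geq1).
\]
All the moments of $\varphi_{1}-\varphi_{0}$ of order at most $k$ vanish. For each $l\leq k$, this function is therefore a sum of derivatives of order $l$ of functions in $C_{c}^{\infty}((1,3)^{d})$. Moving these derivatives onto $\partial_{t}^{k-l}U$ and using Minkowski's inequality, we obtain
\begin{equation}\label{an}
E_{2^{n}}(U_{n}(\cdot,y))\lesssim a_{n}(y):=2^{nd}\int_{\Omega_{n}}g(y-z)\,dz,\qquad\Omega_{n}:=2^{-n}(2,6)^{d}.
\end{equation}
For $n=0$ no cancellation is needed. The cubes $\Omega_{n}$ have bounded overlap, so H\"older's inequality gives, for every $y$,
\begin{equation}\label{bn}
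\big\|\big(2^{-nd/p}a_{n}(y)\big)_{n\geq0}\big\|_{\ell^{p}}\lesssim1.
\end{equation}
Also, $\partial_{t}^{i}U=\sum_{n}\partial_{t}^{i}U_{n}$ a.e. for $i\leq k$, by the Lebesgue differentiation theorem. If $q=\infty$, it follows that
\[
W(t)|U(\cdot,y)|_{m}(t)\lesssim W(t)\sum_{n}\Theta_{2^{n}}(t)a_{n}(y)\lesssim\cS\quad\text{a.e.},
\]
which is \eqref{goal}.

\emph{Step 3: the case $p<q<\infty$.} Let $\widetilde U_{n}:=U-\varphi_{n}*U$. We claim that there is a function $h\geq1$ with $\int_{\T^{d}}h^{d}\lesssim1$ such that, for a.e. $y$,
\begin{equation}\label{tail}
E_{2^{n}}(\widetilde U_{n}(\cdot,y))\lesssim2^{nd/p}\quad\text{if }2^{n}\geq h(y).
\end{equation}
Set $g_{l}(y):=\|V\partial_{t}^{k-l}U(\cdot,y)\|_{p}$. Up to a constant, $2^{nl}\|V\partial_{t}^{k-l}\widetilde U_{n}(\cdot,y)\|_{p}$ is bounded by each of
\begin{equation}\label{two}
\sum_{i>n}2^{(n-i)l}a_{i}(y)\qquad\text{and}\qquad2^{nl}\big(g_{l}+|\varphi_{n}|*g_{l}\big)(y).
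\end{equation}

Suppose $p>1$. Use the first bound for $l\geq1$ and the second for $l=0$. Both are then dominated by the Hardy-Littlewood maximal function $g^{*}(y)$, so we may take $h:=1+(g^{*})^{p/d}$.

Suppose $p=1$. For $l\geq d$, the first bound in \eqref{two} is $O(2^{nd})$ by \eqref{bn}. For $l<d$, Minkowski's inequality and the embedding $W^{l,1}(\T^{d})\hookrightarrow L^{d/(d-l)}(\T^{d})$ give $\|g_{l}\|_{d/(d-l)}\lesssim1$. Hence $|\varphi_{n}|*g_{l}\lesssim2^{n(d-l)}$, and we may take $h:=1+\sum_{l<d}g_{l}^{1/(d-l)}$. This proves the claim.

Given $y$, let $n$ be the least integer with $2^{n}\geq h(y)$, and write $U=U_{0}+\dots+U_{n}+\widetilde U_{n}$. Since $d/p-\alpha=d/q>0$, the estimates \eqref{an}, \eqref{bn} and \eqref{tail} yield
\[
Y(U(\cdot,y))\lesssim\cS\sum_{i=0}^{n}2^{-i\alpha}2^{id/p}\lesssim\cS\,h(y)^{d/q}.
\]
Integration of the $q$th power gives \eqref{goal}.
\end{proof}

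\section{The general inequalities}\label{general}

For $0\leq\ell<k$, let $H_{\ell}$ be the best constant in
\begin{equation}\label{Hl}
\inf_{\phi\in\ker Q_{k,\ell}}\big\|W|f-\phi|_{m,\ell}\big\|_{q}\leq H_{\ell}\big\|V|f|_{k,\ell}\big\|_{p},\qquad f\in\cF.
\end{equation}

\begin{theorem}\label{reduction}
Let $N\geq2$, $0\leq m<k$ and $1\leq p,q\leq\infty$, and let $v,w:(0,\infty)\to[0,\infty)$ be measurable. The best constant $\cC$ in \eqref{main} satisfies
\[
\cC\approx\cS+\sum_{\ell=0}^{k-1}H_{\ell},
\]
with factors depending only on $N,k,p,q$. If $q<\infty$, then $\cC$ is also equivalent to the best constant in \eqref{main} for products $u=f(t)\zeta(\sigma)$ with $f\in\cF$ and $\zeta\in C^{\infty}(\Sp)$.
\end{theorem}

\begin{proof}
Lemmas \ref{harm} and \ref{cyl} give $\|w\nabla^{m}u^{\perp}\|_{q}\lesssim\cS\,\cE(u)$. If $Z\in\mathcal{Z}$ has degree $\ell$, then \eqref{poly} and Lemma \ref{harm} give
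\[
\inf_{\pi\in\cP_{k-1}}\|w\nabla^{m}(u_{Z}Z-\pi)\|_{q}\lesssim H_{\ell}\big\|V|u_{Z}|_{k,\ell}\big\|_{p}\lesssim H_{\ell}\,\cE(u).
\]
The upper bound for $\cC$ follows by addition.

Conversely, let $u=fZ$. Then $\cE(u)\lesssim\|V|f|_{k,\ell}\|_{p}$, and $|f-\pi_{Z}|_{m,\ell}\lesssim[u-\pi]_{m,q}$ for every $\pi\in\cP_{k-1}$. By \eqref{poly}, $H_{\ell}\lesssim\cC$.

To bound $\cS$, suppose that $u$ vanishes for $x_{1}<0$. On the restrictions to $\Sp$ of polynomials of degree less than $k$, the $L^{q}$ norms over $\Sp$ and over a hemisphere are equivalent. Thus $[\pi]_{m,q}\lesssim[u-\pi]_{m,q}$, and so $[u]_{m,q}\lesssim[u-\pi]_{m,q}$, for every $\pi\in\cP_{k-1}$. The Poincar\'e inequality for functions vanishing on a hemisphere gives $\{u\}_{m,q}\lesssim[u]_{m,q}$. Therefore
\begin{equation}\label{half}
\|W\{u\}_{m,q}\|_{q}\lesssim\cC\,\cE(u).
\end{equation}
Let $\sigma_{0}:=(1,0,\dots,0)$, let $\zeta\in C_{c}^{\infty}(B_{1})$ equal $1$ on $B_{1/2}$, and set $\zeta_{\lambda}(\sigma):=\zeta(\lambda(\sigma-\sigma_{0}))$. For $u=f\zeta_{\lambda}$, \eqref{half} implies
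\[
\lambda^{-d/q}\|W|f|_{m}\|_{q}\lesssim\cC\lambda^{-d/p}E_{\lambda}(f).
\]
Hence $\cS\lesssim\cC$, unless $p<q=\infty$. Only products have been used so far, which also proves the last assertion.

Finally, let $p<q=\infty$. Consider a finite sum $u=\sum f_{n}\zeta_{2^{n}}$ with $E_{2^{n}}(f_{n})\leq2^{nd/p}b_{n}$. Where $2^{-i-1}\leq|\sigma-\sigma_{0}|<2^{-i}$, only the terms with $n\leq i$ are present. Thus
\[
\cE(u)^{p}\lesssim\sum_{i\geq0}2^{-id}\Big(\sum_{n\leq i}2^{nd/p}b_{n}\Big)^{p}\lesssim\sum_{n}b_{n}^{p}.
\]
Since $u=\sum f_{n}$ for $\sigma$ near $\sigma_{0}$, \eqref{half} gives $W|\sum f_{n}|_{m}\lesssim\cC\|b\|_{\ell^{p}}$ a.e. By continuity of $|\sum f_{n}|_{m}$, this holds at every point $t$ of approximate continuity of $W$, and these points do not depend on the $f_{n}$. Fix such a $t$ and $i\leq m$, and maximize each $f_{n}^{(i)}(t)$ separately. Summation over $i$ gives
\[
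W(t)\sum_{n}2^{nd/p}\Theta_{2^{n}}(t)b_{n}\lesssim\cC\|b\|_{\ell^{p}},
\]
and $\cS\lesssim\cC$ follows by duality.
\end{proof}

The special definition of $\cS$ when $p<q=\infty$ cannot be avoided. If $V=W=1$, $k=1$ and $p=N$, then $\lambda^{\alpha}S_{\lambda}$ is bounded, although functions in $W^{1,N}$ need not be locally bounded.

We now characterize the one-dimensional constants. The first inequality in \eqref{Slambda} and the inequality \eqref{Hl} both have the form
\begin{equation}\label{oned}
\inf_{\phi\in\ker Q}\|W\Psi(f-\phi)\|_{q}\leq K\|V\Phi f\|_{p},\qquad
\Phi f:=\sum_{i=0}^{k-n}\lambda^{k-n-i}|D^{i}Qf|,
\end{equation}
where $n:=\deg Q$. For $K=S_{\lambda}$, $Q$ is the identity and $\Psi f=|f|_{m}$. For $K=H_{\ell}$, we have $\lambda=1$, $Q=Q_{k,\ell}$ and $\Psi f=|f|_{m,\ell}$. In both cases $Q$ divides
\[
L:=D(D-1)\cdots(D-k+1).
\]
The space $\cN:=\ker L$ consists of the polynomials of degree less than $k$ in $r=e^{t}$.

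The next lemma is our substitute for truncation. It makes a function polynomial on a substantial interval, at a cost that is controlled pointwise and hence for all weights at once.

\begin{lemma}\label{freeze}
Let $f\in\cF$, let $\nu$ be a finite measure without atoms on a compact interval $J$, and let $0<\eta<1$. There are a function $g\in\cF$ vanishing outside $J$ and at most $C$ compact intervals $I\subset J$ such that
\begin{itemize}
\item[(i)] $\Phi g\leq C\,\Phi f$ a.e.;
\item[(ii)] on each $I$, $f-g$ coincides with an element of $\cN$;
\item[(iii)] $\nu(J\setminus\bigcup I)\leq\eta\,\nu(J)$.
\end{itemize}
The constant $C$ depends only on $k$ and $\eta$.
\end{lemma}

\begin{proof}
It is enough to obtain (i) and (ii) for a single interval $I$ with $\nu(I)\geq c\,\nu(J)$, where $c=c(k)>0$. Indeed, we may then repeat the construction with $f-g$ on the closures of the components of $J\setminus I$, and so on. After $i$ generations, the uncovered set has measure at most $(1-c)^{i}\nu(J)$. We may assume that $\nu(J)=1$.

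\emph{Case 1: every subinterval of length at most $1/\lambda$ has measure less than $1/(4k+4)$.} Divide $J$ into $k+1$ intervals $J_{i}$ of equal measure. Removing a length $1/\lambda$ from each end of $J_{i}$ leaves an interval $I_{i}$ of measure at least $1/(2k+2)$. Choose $\chi_{i}$ smooth, supported in $J_{i}$ and equal to $1$ on $I_{i}$, with $|\chi_{i}^{(l)}|\lesssim\lambda^{l}$ for $l\leq k$. Let $g_{i}$ be the solution of $Qg_{i}=\chi_{i}Qf$ that vanishes to the left of $J$.

To the right of $J$, each $g_{i}$ agrees with an element of $\ker Q$, a space of dimension at most $k$. So some nontrivial combination $g=\sum a_{i}g_{i}$ vanishes there. Normalize it so that $\max|a_{i}|=a_{i_{0}}=1$. Then (i) holds by Leibniz's rule, and $Q(f-g)=0$ on $I:=I_{i_{0}}$.

\emph{Case 2: some compact interval $J_{0}\subset J$ of length at most $1/\lambda$ has measure at least $1/(4k+4)$.} Let $F(t)\in\cN$ have the same derivatives of order less than $k$ as $f$ at $t$. The curve $F$ is locally absolutely continuous and $F'(t)=Lf(t)\,\xi_{t}$, where $\xi_{t}\in\cN$ has Cauchy data $(0,\dots,0,1)$ at $t$. By Gronwall's lemma, the seminorms
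\[
\phi\mapsto\sum_{i<k-n}\lambda^{k-n-i}|D^{i}Q\phi(t)|,\qquad t\in J_{0},
\]
on $\cN$ are equivalent to one another, with constants depending only on $k$. Call one of them $\|\cdot\|$. Since $Q$ divides $L$ and $\lambda\geq1$, every $f\in\cF$ satisfies
\begin{equation}\label{state}
\Phi f(t)\approx|Lf(t)|+\|F(t)\|\quad\text{a.e. on }J_{0}.
\end{equation}

For $l=1,\dots,2k+3$, define $s_{l}$ and $J_{l}$ as follows. Let $s_{l}$ minimize $\|F\|$ on $J_{l-1}$. Of the two parts into which $s_{l}$ divides $J_{l-1}$, take one of largest measure, cut it into two compact intervals of equal measure, and let $J_{l}$ be the one not containing $s_{l}$.

At least $k+2$ of the points $s_{l}$ lie on the same side of their respective $J_{l}$. Suppose that this is the left side. We obtain points $t_{0}<\dots<t_{k+1}$ in $J_{0}$ such that
\begin{equation}\label{records}
\nu([t_{i},t_{i+1}])\geq4^{-2k-3}\nu(J_{0}),\qquad\|F(t_{i})\|\leq\|F(t)\|\ \text{ for }t_{i}\leq t\leq t_{k+1}.
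\end{equation}
Since $\dim\cN=k$, there is a relation
\[
\sum_{i=0}^{k}a_{i}\big(F(t_{i+1})-F(t_{i})\big)=0\quad\text{with }\max|a_{i}|=a_{i_{0}}=1.
\]
Let $a:=\sum a_{i}1_{(t_{i},t_{i+1})}$, and let $g$ be the solution of $Lg=aLf$ that vanishes for $t\leq t_{0}$. The curve in $\cN$ associated with $g$ is $G(t)=\int_{-\infty}^{t}aF'$. It vanishes for $t\geq t_{k+1}$, and \eqref{records} gives $\|G(t)\|\leq(2k+2)\|F(t)\|$ on $[t_{0},t_{k+1}]$. So (i) follows from \eqref{state}, and $L(f-g)=0$ on $I:=[t_{i_{0}},t_{i_{0}+1}]$.

If the points lie on the right side, the same argument applies with $G$ written as $-\int_{t}^{\infty}aF'$.
\end{proof}

A \emph{condenser} for \eqref{oned} is a family $\mathbf{c}=(I_{i},\phi_{i})_{i=0}^{n}$ of compact intervals $I_{i}$ and polynomials $\phi_{i}\in\cN$, repetitions being allowed. Its capacity is
\[
\capa(\mathbf{c}):=\inf\{\|V\Phi f\|_{p}:f\in\cF,\ f=\phi_{i}\text{ on }I_{i}\text{ for all }i\}.
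\]
Let $\cB$ be the best constant in the isocapacitary inequality
\begin{equation}\label{isocap}
\inf_{\phi\in\ker Q}\ \max_{i}\|W\Psi(\phi_{i}-\phi)\|_{q,I_{i}}\leq\cB\capa(\mathbf{c}).
\end{equation}
We write $\cB=\cB(\lambda)$ when $K=S_{\lambda}$, and $\cB=\cB_{\ell}$ when $K=H_{\ell}$. In the first case there is only one interval, and \eqref{isocap} reads $\|W|\phi_{0}|_{m}\|_{q,I_{0}}\leq\cB(\lambda)\capa(I_{0},\phi_{0})$.

\begin{theorem}\label{capacity}
Let $1\leq p<q<\infty$, and let $v,w:(0,\infty)\to[0,\infty)$ be measurable. Then $S_{\lambda}\approx\cB(\lambda)$ and $H_{\ell}\approx\cB_{\ell}$. Consequently,
\[
\cC\approx\sup_{\lambda\geq1}\lambda^{(N-1)(1/p-1/q)}\cB(\lambda)+\sum_{\ell=0}^{k-1}\cB_{\ell}.
\]
\end{theorem}

\begin{proof}
Clearly $\cB\leq K$, so we must show that $K\lesssim\cB$. Write $Y(f;A):=\|W\Psi f\|_{q,A}$ and $Y(f):=Y(f;\R)$.

Assume first that $W$ is bounded and supported in a compact interval $J^{*}$, and that $1/V\in L^{p'}_{loc}$. Then $K<\infty$, because $\int_{J^{*}}\Phi f$ controls $f$ in $W^{k,1}(J^{*})$ modulo $\ker Q$.

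Let $\|V\Phi f\|_{p}\leq1$ and $X:=\R f+\ker Q$. We may assume that $Y$ does not vanish identically on $X$. Take an Auerbach basis $(h_{i})$ for $Y$ on $X$ modulo its null space, and let $\nu$ be the probability measure proportional to $\sum_{i}(W\Psi h_{i})^{q}dt$. As $\dim X\leq k+1$, we have $Y(h;A)\leq(k+1)^{2}\nu(A)^{1/q}Y(h)$ for $h\in X$. Thus there is $\eta=\eta(k,q)\in(0,1)$ such that
\begin{equation}\label{lev}
Y(h)\leq2Y(h;\R\setminus A)\quad\text{if }h\in X\text{ and }\nu(A)\leq\eta.
\end{equation}

Let $M\geq1/\eta$ be an integer. Divide $J^{*}$ into at most $2M$ intervals $J$ with $\nu(J)\leq1/M$ and $\|V\Phi f\|_{p,J}^{p}\leq1/M$. Lemma \ref{freeze} provides a function $g_{J}$ for each of them. Since $g_{J}=0$ outside $J$, \eqref{lev} shows that $Y(\phi)\leq2Y(g_{J}-\phi)$ for every $\phi\in\ker Q$. Therefore
\[
Y(g_{J})\leq3\inf_{\phi\in\ker Q}Y(g_{J}-\phi)\leq3K\|V\Phi g_{J}\|_{p}\lesssim KM^{-1/p}.
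\]
For $g:=\sum g_{J}$, it follows that
\[
Y(g)\leq C_{1}KM^{1/q-1/p},\qquad\|V\Phi(f-g)\|_{p}\leq C_{1},
\]
with $C_{1}=C_{1}(k,p,q)$.

The function $f-g$ coincides with an element of $\cN$ on each of $O(M)$ intervals $I$, whose union has $\nu$-measure at least $1-\eta$. Given $\delta>0$, consider the convex sets
\[
\{\phi\in\ker Q:Y(f-g-\phi;I)\leq C_{1}\cB+\delta\}.
\]
By \eqref{isocap}, any $n+1$ of them meet. Since $\dim\ker Q=n$, Helly's theorem gives a point $\phi$ common to all. By \eqref{lev},
\[
Y(f-\phi)\leq2Y\big(f-\phi;\textstyle\bigcup I\big)\leq2C_{1}KM^{1/q-1/p}+C_{2}M^{1/q}(\cB+\delta),
\]
with $C_{2}=C_{2}(k,p,q)$. Fix $M$ so that $2C_{1}M^{1/q-1/p}\leq1/2$, let $\delta\to0$ and take the supremum over $f$. As $K<\infty$, this yields $K\lesssim\cB$.

Now let the weights be arbitrary, with $W$ not a.e. zero, and let $\|V\Phi f\|_{p}<\infty$. Choose a continuous $\theta>0$ with $\int\theta^{p}\Phi f<\infty$, and set $V_{0}:=\theta(1+\Phi f)^{-1/p'}$. Then $1/V_{0}\in L^{p'}_{loc}$ and $V_{0}\Phi f\in L^{p}$. Replacing $V$ with $V+\delta V_{0}$ and $W$ with $W_{T}:=\min(W,T)1_{[-T,T]}$ does not increase $\cB$. By the first part, after letting $\delta\to0$, there are $\phi_{T}\in\ker Q$ with
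\[
\|W_{T}\Psi(f-\phi_{T})\|_{q}\lesssim\cB\|V\Phi f\|_{p}.
\]
For large $T_{0}$, analyticity shows that $\|W_{T_{0}}\Psi\phi\|_{q}$ is a norm on $\ker Q$ modulo $\{\phi:\Psi\phi\equiv0\}$. Hence the $\phi_{T}$ converge in this quotient along some sequence $T\to\infty$, and Fatou's lemma gives $K\lesssim\cB$. The formula for $\cC$ follows from Theorem \ref{reduction}.
\end{proof}

\section{Explicit conditions for one-sided weights}

From now on, constants may depend on the weights. We use the following known criterion. If $1\leq p\leq q\leq\infty$ and $n\geq0$ is an integer, the best constant in
\[
\Big\|W(t)\int_{t}^{b}(\tau-t)^{n}g(\tau)\,d\tau\Big\|_{q,(a,b)}\leq C\|Vg\|_{p,(a,b)},\qquad g\geq0,
\]
is equivalent, with factors depending only on $n,p,q$, to
\begin{equation}\label{RL}
\sup_{a<t<b}\ \max_{i\in\{0,n\}}\|(t-\cdot)^{i}W\|_{q,(a,t)}\,\|(\cdot-t)^{n-i}/V\|_{p',(t,b)}.
\end{equation}
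See \cite{Mu,Br} for $n=0$, and \cite{MS,St} for general $n$ and $1<p\leq q<\infty$. If $p=1$ or $q=\infty$, the criterion is immediate, since the operator norm is then a mixed norm of the kernel.

In this section, $V>0$ a.e. and, for some sign $\varepsilon\in\{1,-1\}$,
\begin{equation}\label{H}
\sup_{t\in\R,\ 0<h\leq1}h^{-1}\|V(t-\varepsilon\tau)\|_{p,(0,h)}\,\|1/V(t+\varepsilon\tau)\|_{p',(0,h)}<\infty,
\end{equation}
the norms being taken in $\tau$. This is a local form of Sawyer's one-sided Muckenhoupt condition \cite{Sa}, and it implies $1/V\in L^{p'}_{loc}$. It holds with $\varepsilon=1$ if $v(r)\leq Cv(r')$ for $r\leq r'\leq2r$, and with $\varepsilon=-1$ if $v(r')\leq Cv(r)$ in the same range. In particular, \eqref{H} holds if $v$ and $1/v$ are bounded on bounded intervals and $r^{a}v(r)$ is eventually monotone for some $a\in\R$, whatever its rate of growth or decay.

For $g\geq0$, set
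\[
M_{h}g(t):=\frac1h\int_{0}^{h}g(t+\varepsilon\tau)\,d\tau,\qquad R_{h}g(t):=\int_{0}^{h}\tau^{j-1}g(t+\varepsilon\tau)\,d\tau.
\]
Then
\begin{equation}\label{M}
\|VM_{h}g\|_{p}\lesssim\|Vg\|_{p}\quad\text{uniformly for }0<h\leq4.
\end{equation}
For $h\leq1/2$, this follows from \eqref{H} and \eqref{RL}, used with $n=0$, $q=p$ and $W=V$ on the intervals $(ih,(i+2)h)$, $i\in\mathbb{Z}$. For $1/2<h\leq4$, use $M_{h}\lesssim M_{1/2}+M_{1/2}^{9}$.

Let $\|R_{h}\|$ be the best constant in $\|WR_{h}g\|_{q}\leq C\|Vg\|_{p}$. If $p<q=\infty$, define
\begin{equation}\label{Linf}
\cL:=\esssup_{t}\ W(t)\,\|\tau^{j-1-d/p}/V(t+\varepsilon\tau)\|_{p',(0,1)},
\end{equation}
and otherwise define $\cL:=\sup_{0<h\leq1}h^{-\alpha}\|R_{h}\|$. Thus $\cL=\|R_{1}\|$ when $q\leq p$.

\begin{lemma}\label{local}
If \eqref{H} holds, then $\cS\approx\cL$. Moreover, if $p\leq q<\infty$ or $p=q=\infty$,
\begin{equation}\label{Lclosed}
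\cL\approx\sup_{\substack{t\in\R,\ 0<h\leq1\\ i\in\{0,j-1\}}}h^{-\alpha}\|\tau^{i}W(t-\varepsilon\tau)\|_{q,(0,h)}\,\|\tau^{j-1-i}/V(t+\varepsilon\tau)\|_{p',(0,h)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=1/\lambda$, and fix a smooth $\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Taylor's formula of order $j$ for $\tau\mapsto\chi(3\tau/h)f^{(i)}(t+\varepsilon\tau)$, $i\leq m$, gives
\[
|f|_{m}\lesssim R_{h}\Big(\sum_{l=0}^{k}\lambda^{k-l}|f^{(l)}|\Big).
\]
Conversely, let $g\geq0$ with $Vg\in L^{p}$. Write $g=g_{0}+\dots+g_{4}$, where $g_{l}$ is the part of $g$ on the intervals $[nh,(n+1)h)$ with $n\equiv l\pmod5$, and set
\[
f_{l}(t):=\int_{0}^{\infty}\tau^{k-1}\chi(\tau/h)\,g_{l}(t+\varepsilon\tau)\,d\tau.
\]
Then $\sum_{i}\lambda^{k-i}|f_{l}^{(i)}|\lesssim g+M_{3h}g$, so that $E_{\lambda}(f_{l})\lesssim\|Vg\|_{p}$ by \eqref{M}. If $R_{h}g_{l}(t)>0$, then $g_{l}(t+\varepsilon\tau)=0$ for $2h<\tau<3h$, so the derivatives of $\chi$ do not contribute to $f_{l}^{(m)}(t)$. Hence $R_{h}g_{l}\lesssim|f_{l}^{(m)}|$ everywhere.

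These pointwise estimates show that, uniformly in $\lambda$ and $t$,
\[
S_{\lambda}\approx\|R_{1/\lambda}\|,\qquad\Theta_{\lambda}(t)\approx\|\tau^{j-1}/V(t+\varepsilon\tau)\|_{p',(0,1/\lambda)}.
\]
Substitution in \eqref{defS} gives $\cS\approx\cL$, after summing a geometric series when $p<q=\infty$.

Let $\Lambda(h)$ be the supremum over $t$ and $i$ of the product of the two norms in \eqref{Lclosed}. Divide $\R$ into intervals of length $h$. Estimating $R_{h}$ by \eqref{RL} within each interval, and by H\"older's inequality between adjacent ones, we get $\|R_{h}\|\lesssim\Lambda(h)$, since $p\leq q$. Also, $\Lambda(h)\lesssim\|R_{2h}\|$ by \eqref{RL}. Finally, $R_{2h}\lesssim R_{h}+R_{h}M_{2h}$, so $\|R_{2h}\|\lesssim\|R_{h}\|$.
\end{proof}

Let $\kappa$ be the least integer $n\in[m,k-1]$ such that $e^{nt}W\notin L^{q}(0,\infty)$, and let $\kappa:=k$ if there is none. For $t>1$ and $g\geq0$, set
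\[
A_{0}g(t):=\int_{0}^{t-1}e^{(\kappa-1)(t-\tau)}g(\tau)\,d\tau,\qquad
A_{\infty}g(t):=\int_{t+1}^{\infty}e^{\kappa(t-\tau)}g(\tau)\,d\tau.
\]
In the next theorem, $v\approx1$ on $(0,1)$. A function $u\in\cU$ with $\cE(u)<\infty$ is then in $W^{k,p}$ of each half of $B_{1}$, hence in $W^{k,p}(B_{1})$, because a point is removable when $N\geq2$. So the theorem concerns all distributions on $\R^{N}$ with $v\nabla^{k}u\in L^{p}$, as in \cite{Ra}.

\begin{theorem}\label{explicit}
Let $1\leq p,q\leq\infty$. Suppose that \eqref{H} holds, that $v\approx w\approx1$ on $(0,1)$, and that $w\in L^{q}(0,R)$ for every $R$. Then \eqref{main} holds if and only if the following three conditions do:
\begin{itemize}
\item[(i)] $\cL<\infty$;
\item[(ii)] $\kappa=m$, or $\|WA_{0}g\|_{q,(1,\infty)}\lesssim\|Vg\|_{p,(0,\infty)}$ for $g\geq0$;
\item[(iii)] $\kappa=k$, or $\|WA_{\infty}g\|_{q,(1,\infty)}\lesssim\|Vg\|_{p,(0,\infty)}$ for $g\geq0$.
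\end{itemize}
In that case, with the $c_{\beta}$ of Lemma \ref{osc}, the polynomial
\begin{equation}\label{piu}
\pi_{u}:=\sum_{|\beta|<\kappa}c_{\beta}(0)x^{\beta}+\sum_{\kappa\leq|\beta|<k}\Big(\lim_{t\to\infty}c_{\beta}(t)\Big)x^{\beta}
\end{equation}
exists and satisfies $\|w\nabla^{m}(u-\pi_{u})\|_{q}\lesssim\cE(u)$. Modulo $\cP_{\kappa-1}$, it is the only element of $\cP_{k-1}$ making this norm finite.

If in addition $p<q=\infty$, and either $\kappa=m$ or $r^{\kappa-1-m}w(r)\to0$ as $r\to\infty$, then
\begin{equation}\label{littleo}
\lim_{R\to\infty}\ \esssup_{|x|>R}\ w|\nabla^{m}(u-\pi_{u})|=0.
\end{equation}
\end{theorem}

When $p\leq q$, \eqref{RL} shows that the inequalities in (ii) and (iii) are respectively equivalent to
\begin{equation}\label{Aclosed}
\begin{aligned}
&\sup_{t>1}\|e^{(\kappa-1)\tau}W\|_{q,(t,\infty)}\,\|e^{-(\kappa-1)\tau}/V\|_{p',(0,t-1)}<\infty,\\
&\sup_{t>1}\|e^{\kappa\tau}W\|_{q,(1,t)}\,\|e^{-\kappa\tau}/V\|_{p',(t+1,\infty)}<\infty.
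\end{aligned}
\end{equation}

\begin{proof}
If $\pi$ has degree $n\geq m$, then $[\pi]_{m,q}(t)\approx e^{nt}$ for large $t$. So, for $\pi\in\cP_{k-1}$,
\begin{equation}\label{deg}
w\nabla^{m}\pi\in L^{q}\iff\pi\in\cP_{\kappa-1}.
\end{equation}
This gives the uniqueness statement.

\emph{Necessity.} Condition (i) follows from Theorem \ref{reduction} and Lemma \ref{local}. Fix $\theta\in C_{c}^{\infty}(1,2)$ with $\theta\geq0$ and $\int\theta=1$. It suffices to consider $g\geq0$ with compact support in $(0,\infty)$ and $0<\|Vg\|_{p}<\infty$. Set
\[
f(t):=\int g(t+\varepsilon\tau)\theta(\tau+1)\,d\tau.
\]
Then $f\in C_{c}^{\infty}(-1,\infty)$, and $E_{1}(f)\lesssim\|Vg\|_{p}$ by \eqref{M}. Let $u:=c(t)x_{1}^{n}$ with $c'=e^{-nt}f$. For (ii) take $n=\kappa-1$ and $c(-\infty)=0$; for (iii) take $n=\kappa$ and $c(+\infty)=0$. In both cases $m\leq n<k$, $\cE(u)\lesssim E_{1}(f)$ and $w\nabla^{m}u\in L^{q}$.

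Choose $\pi$ with $\|w\nabla^{m}(u-\pi)\|_{q}\lesssim\|Vg\|_{p}$. By \eqref{deg}, $\pi\in\cP_{\kappa-1}$. On $B_{1/e}$, $u$ is a (possibly zero) multiple of $x_{1}^{\kappa}$. The equivalence of norms on polynomials therefore gives
\[
\|w\nabla^{m}\pi\|_{q}\lesssim\|\nabla^{m}(u-\pi)\|_{q,B_{1/e}}\lesssim\|Vg\|_{p},
\]
whence $\|w\nabla^{m}u\|_{q}\lesssim\|Vg\|_{p}$. By Leibniz's rule, $e^{nt}|c|\lesssim[u]_{m,q}+|f|_{m}$. Since $S_{1}<\infty$, we conclude that $\|We^{nt}c\|_{q}\lesssim\|Vg\|_{p}$. Finally, $e^{nt}|c(t)|$ dominates a multiple of $A_{0}g(t)$ in the first case and of $A_{\infty}g(t)$ in the second, because the convolution defining $f$ moves mass by less than $1$.

\emph{Sufficiency.} Let $G:=[u]_{k,p}$ and $G_{1}:=G+M_{4}G$, so that $\|VG_{1}\|_{p}\lesssim\cE(u)$. If $\kappa<k$, then $W$ is not a.e. zero on $(1,\infty)$, and (iii) forces $e^{-\kappa t}/V\in L^{p'}(0,\infty)$. By Lemma \ref{osc}, $\int_{0}^{\infty}|c_{\beta}'|\lesssim\cE(u)$ for $|\beta|\geq\kappa$. Hence $\pi_{u}=\sum a_{\beta}x^{\beta}$ is well defined and linear in $u$, and the coefficients of $\pi_{u}-P_{0}$ are $O(\cE(u))$.

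Choose $\theta_{0}\in C_{c}^{\infty}(0,3)$, nonnegative and equal to $1$ on $[1,2]$, and set
\[
f_{0}(t):=\int G(t+\varepsilon\tau)\theta_{0}(\tau)\,d\tau,\qquad
\bar c_{\beta}(t):=\int c_{\beta}(t+\varepsilon\tau)\theta(\tau)\,d\tau.
\]
Then $|f_{0}|_{k}\lesssim G_{1}$, so $\|Wf_{0}\|_{q}\leq S_{1}E_{1}(f_{0})\lesssim\cE(u)$. By Lemma \ref{osc},
\begin{equation}\label{cbar}
e^{|\beta|t}|\bar c_{\beta}-c_{\beta}|\lesssim G_{1},\qquad e^{|\beta|t}|\bar c_{\beta}^{(i)}|\lesssim f_{0}\quad(1\leq i\leq k).
\end{equation}
Put $\bar u:=\sum\bar c_{\beta}(t)x^{\beta}$. Lemma \ref{osc} and \eqref{cbar} give $\{u-\bar u\}_{k,p}\lesssim G_{1}$, so that $\|w\nabla^{m}(u-\bar u)\|_{q}\lesssim\cE(u)$ by Lemmas \ref{cyl} and \ref{local}. Moreover,
\begin{equation}\label{rest}
[\bar u-\pi_{u}]_{m,q}\lesssim f_{0}+\sum_{m\leq|\beta|<k}e^{|\beta|t}|\bar c_{\beta}-a_{\beta}|.
\end{equation}

Let $t\geq2$. The terms of this sum with $|\beta|<\kappa$ are $O(A_{0}G_{1}(t))$. This follows directly from Lemma \ref{osc} if $\varepsilon=-1$. If $\varepsilon=1$, use also $\int_{t-1}^{t+2}G\leq4\int_{t-2}^{t-1}M_{4}G$. Likewise, the terms with $|\beta|\geq\kappa$ are $O(A_{\infty}G_{1}(t))$: directly if $\varepsilon=1$, and by $\int_{t-2}^{t+1}G\leq4\int_{t+1}^{t+2}M_{4}G$ if $\varepsilon=-1$. For $0\leq t\leq2$, the sum in \eqref{rest} is $O(\cE(u))$ because $1/V\in L^{p'}_{loc}$. By (ii) and (iii), the required estimate holds outside $B_{1}$.

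Lemma \ref{cyl}, applied to functions supported in a small ball inside $B_{1}\setminus\{0\}$, shows by extension and scaling that $W^{k,p}(B_{1})\hookrightarrow W^{m,q}(B_{1})$. Since $u\mapsto P_{0}$ is a bounded projection of $W^{k,p}(B_{1})$ onto $\cP_{k-1}$, it follows that $\|\nabla^{m}(u-P_{0})\|_{q,B_{1}}\lesssim\cE(u)$. This gives the estimate on $B_{1}$.

\emph{Proof of \eqref{littleo}.} With $\chi$ as in Lemma \ref{local} and $T>0$, let $\chi_{T}:=\chi(\cdot-T)$ and
\[
u_{T}:=\chi_{T}(t)(u-\bar u)+\sum_{\beta}\Big(\bar c_{\beta}(0)+\int_{0}^{t}\chi_{T}\bar c_{\beta}'\Big)x^{\beta}.
\]
Then $u_{T}=u$ for $t\leq T$ and $[u_{T}]_{k,p}\lesssim G_{1}$. As $p<\infty$, $\cE(u-u_{T})\to0$ when $T\to\infty$. So $w\nabla^{m}(u_{T}-\pi_{u_{T}})\to w\nabla^{m}(u-\pi_{u})$ in $L^{\infty}$. Near infinity, $u_{T}-\pi_{u_{T}}$ is a polynomial, of degree less than $\kappa$ by \eqref{deg}. Hence \eqref{littleo} holds for each $u_{T}$, and therefore for $u$.
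\end{proof}

\begin{remark}\label{wells}
Without \eqref{H}, inequality \eqref{main} may hold although $R_{1}$ is unbounded for both signs $\varepsilon$. Take $k=2$, $m=0$, $p=q$ and $W=e^{t}$. Let $V=e^{t}$, except on the intervals $J_{n}:=(n,n+4^{-n})$, $n\geq1$, where $V=e^{t}|J_{n}|^{2-1/p}$. Then $e^{n}\|1/V\|_{p',J_{n}}\approx4^{n}$, so $\|R_{1}\|=\infty$. On the other hand, $\int_{J_{n}}|g|\leq|J_{n}|\big(|g(n)|+\int_{J_{n}}|g'|\big)$ leads to
\[
e^{n}\int_{n-1/2}^{n+1/2}|g|\lesssim\big\|V|g|_{1}\big\|_{p,(n-1/2,n+1/2)},\qquad n\in\mathbb{Z}.
\]
With $g=f$ and $g=f'$, this gives $S_{1}<\infty$. With $g=f'-\ell f$ and the formula $f(t)-ce^{\ell t}=-\int_{t}^{\infty}e^{\ell(t-\tau)}g(\tau)\,d\tau$, it gives $H_{0},H_{1}<\infty$. By Theorem \ref{reduction}, \eqref{main} holds.
\end{remark}

\section{An application to the excluded exponents}

We say that $(p,q)$ is \emph{admissible} if
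\[
\mu:=j-N/p+N/q
\]
is positive, or if $\mu=0$ and either $q<\infty$ or $p=1$.

\begin{corollary}\label{logs}
Let $s,b\in\R$, $1\leq p,q\leq\infty$ and
\[
v(r)=(1+r)^{-s-N/p},\qquad w(r)=(1+r)^{-s-j-N/q}(\log(e+r))^{-b}.
\]
Then \eqref{main} holds if and only if $(p,q)$ is admissible and one of the following is true:
\begin{itemize}
\item[(a)] $s\notin\{-j,\dots,-1\}$, with $b\geq0$ if $p\leq q$ and $b>1/q-1/p$ if $q<p$;
\item[(b)] $s\in\{-j,\dots,-1\}$ and $b>1/p'+1/q$;
\item[(c)] $s\in\{-j,\dots,-1\}$, $b=1/p'+1/q$, and either $1<p\leq q$ or $q=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Set $\rho:=s+k$ and $\omega:=W/V$. For $t>0$, $V\approx e^{-\rho t}$ and $\omega\approx(1+t)^{-b}$. For $t<0$, $\omega\approx e^{\mu t}$. Both $V$ and $W$ vary by bounded factors on unit intervals, so \eqref{H} holds.

If $p\leq q$, then \eqref{Linf} and \eqref{Lclosed} show that $\cL<\infty$ exactly when $(p,q)$ is admissible and $b\geq0$. If $q<p$, then $\cL=\|R_{1}\|\approx\|\omega\|_{r}$, where $1/r=1/q-1/p$. The upper bound is H\"older's inequality, and the lower bound follows by taking $Vg=\omega^{r/p}$ on long intervals. So $\cL<\infty$ exactly when $b>1/r$. Each of (a), (b), (c) implies these restrictions on $b$, and we assume from now on that $\cL<\infty$.

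If $\kappa-1<\rho$, then $WA_{0}g$ is bounded by $\omega$ times the convolution of $Vg$ with an exponentially decaying kernel. Young's and H\"older's inequalities then give condition (ii) of Theorem \ref{explicit}. In the same way, (iii) holds if $\kappa>\rho$. This settles the case $\rho\notin\{m,\dots,k-1\}$, which is (a).

Suppose that $\rho\in\{m,\dots,k-1\}$. If $(1+t)^{-b}\notin L^{q}(0,\infty)$, then $\kappa=\rho$, and (iii) fails for $g=e^{\rho\tau}1_{(T,T+1)}$ as $T\to\infty$. Neither (b) nor (c) holds in that case. Otherwise $\kappa=\rho+1$, so (iii) holds, and (ii) becomes
\[
\Big\|t^{-b}\int_{0}^{t-1}g\Big\|_{q,(1,\infty)}\lesssim\|g\|_{p,(0,\infty)}.
\]
This is true for $b>1/p'+1/q$ by H\"older's inequality, and false for $b<1/p'+1/q$, as $g=1_{(0,T)}$ shows. Let $b=1/p'+1/q$. If $p\leq q$, the assumption $(1+t)^{-b}\in L^{q}$ excludes exactly the case $p=1$, $q<\infty$, and \eqref{Aclosed} holds in the other cases. If $q<p$, the inequality fails for $g=t^{-1/p}(\log t)^{-1/q}1_{(2,\infty)}$.
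\end{proof}

The coefficients of degree less than $m$ in \eqref{piu} play no role. One polynomial therefore serves for all $j,p,q,b$ in Corollary \ref{logs}: its coefficient of $x^{\beta}$ is $c_{\beta}(0)$ if $|\beta|\leq s+k$, and otherwise $\lim_{t\to\infty}c_{\beta}(t)$, which exists by Lemma \ref{osc}.

For $N\geq2$, case (a) with $b=0$, together with \eqref{littleo}, recovers the main theorem of \cite{Ra}. It adds the endpoints $p=\infty$ and $(p,q,j)=(1,\infty,N)$. When $s\in\{-j,\dots,-1\}$, the inequality without a logarithm holds if and only if $p=1$, $q=\infty$ and $j\geq N$. For these $s$ and $\max(1,N/j)<p<\infty$, \eqref{littleo} gives
\[
\nabla^{k-j}(u-\pi_{u})(x)=o\big(|x|^{s+j}(\log|x|)^{1/p'}\big)\quad\text{as }|x|\to\infty.
\]

\section{Exponential growth of arbitrary order}\label{exp}

The last section of \cite{Ra} treats the case $a=1$, $b=0$ of the following statement.

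\begin{corollary}
Let $s\neq0$, $a>0$, $b\in\R$ and $1\leq p\leq q\leq\infty$, and let
\[
v(r)=\exp(-sr^{a}),\qquad w(r)=(1+r)^{b}\exp(-sr^{a}).
\]
Then \eqref{main} holds if and only if $(p,q)$ is admissible and $b\leq(a-1)(j-N/p+N/q)$.
\end{corollary}

\begin{proof}
Condition \eqref{H} holds with $\varepsilon=-\operatorname{sign}s$. We have $\kappa=k$ if $s>0$ and $\kappa=m$ if $s<0$. In either case, the relevant product in \eqref{Aclosed} is $O\big(\exp(Ct-|s|(1-e^{-a})e^{at})\big)$, hence bounded. It remains to examine $\cL$.

The range $t\leq0$ contributes a finite amount exactly when $(p,q)$ is admissible, as in Corollary \ref{logs}. Assume this, and let $t>0$ and $\delta:=e^{-at}$. Then $W(t)/V(t)\approx e^{(b+\mu)t}$. For $0<\tau<1$, both $W(t-\varepsilon\tau)/W(t)$ and $V(t)/V(t+\varepsilon\tau)$ lie between $C^{-1}e^{-C\tau/\delta}$ and $Ce^{-\tau/(C\delta)}$. The expression in \eqref{Lclosed} is therefore equivalent to
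\[
e^{(b+\mu)t}h^{-\alpha}\min(h,\delta)^{\mu+\alpha},
\]
whose supremum over $h$ is $e^{(b+\mu)t}\delta^{\mu}$. The expression in \eqref{Linf} has the same order. Thus $\cL<\infty$ if and only if $b+\mu-a\mu\leq0$.
\end{proof}

\end{document}
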